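\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathbb L}
\newcommand{\e}{\varepsilon}
\newcommand{\vv}{\varphi}
\newcommand{\A}{\mathcal A_{\alpha,r}(L)}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{Exact minimax risks in all $\LL_p$ norms for density deconvolution
with dominating bias}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A probability density is to be recovered from a sample contaminated by additive
noise of known law. The characteristic functions of the density and of the noise
decay like $\exp(-\alpha|u|^r)$ and $\exp(-\beta|u|^s)$. For $r<s\le2$, Butucea and
Tsybakov found the exact asymptotics of the pointwise and $\LL_2$ minimax risks.
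We find the exact asymptotics in every $\LL_p(\R)$, $1<p\le\infty$, for all
$0<r<s<\infty$, and we attain them adaptively. The sup-norm risk is equivalent to
the risk at a single point. For $p<2$ the rate changes, and the explicit constant is
determined by the positivity of the density. One estimator is sharp for all $p\ge2$,
but in general none is sharp for all $p>1$. We weaken the usual condition on the
derivatives of the characteristic function of the noise, and show that it cannot be
deleted: a noise whose characteristic function has Gaussian modulus at infinity may
allow polynomial rates.
\end{abstract}

\noindent{\bf Short title:} Sharp deconvolution in $\LL_p$

\section{Introduction}

Suppose that the data are
$$
Y_i=X_i+\e_i,\qquad i=1,\dots,n,
$$
where all the variables $X_i,\e_i$ are independent, the $X_i$ have an unknown density
$f$ on $\R$, and the $\e_i$ have a known density $f^\e$. The goal is to estimate $f$.

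We write $\Phi^g(u)=\int g(x)e^{ixu}dx$, call the support of $\Phi^g$ the
{\it spectrum} of $g$, and abbreviate $\Phi^{f^\e}$ to $\Phi^\e$. For $\alpha,r,L>0$ put
$$
\|g\|_*^2=\frac1{2\pi}\int|\Phi^g(u)|^2e^{2\alpha|u|^r}du,\qquad
\A=\{f\text{ a probability density}:\ \|f\|_*^2\le L\}.
$$
We fix $\beta>0$ and $s>r$. This is the case of dominating bias. The size of $\Phi^\e$
is described as follows.

\medskip
\noindent{\bf Assumption (N$'$).} {\it The function $\Phi^\e$ has no real zeros, and
$\log|\Phi^\e(u)|=-\beta u^s+o(u^{s-r})$ as $u\to+\infty$.}
\medskip

The maximal risks of an estimator $\hat f$ at a point $x$ and in $\LL_p(\R)$ are
$$
R_n(x,\hat f)=\sup_{f\in\A}E_f|\hat f(x)-f(x)|^2,\qquad
R_n(\LL_p,\hat f)=\sup_{f\in\A}E_f\|\hat f-f\|_p^2 ,
$$
where $E_f$ refers to the law $P_f$ of the sample. Their infima over all estimators are
denoted by $R_n^*(x)$ and $R_n^*(\LL_p)$. Define $\tau=\tau_n>0$, $b=b_n$ and $\vv=\vv_n$ by
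\begin{equation}\label{tau}
2\alpha\tau^r+2\beta\tau^s=\log n,\qquad b=\alpha r\tau^{r-1},\qquad
\vv=\sqrt L\,e^{-\alpha\tau^r}.
\end{equation}

Pensky and Vidakovic (1999) observed that classes of this kind allow rates faster than
logarithmic. The exact asymptotics are due to Butucea and Tsybakov (2004, Theorem~5).
They assume that $r<s\le2$, that $\Phi^\e$ has no zeros, and that for large $u$ it is twice
continuously differentiable with
\begin{gather}
C^{-1}u^{\gamma}e^{-\beta u^s}\le|\Phi^\e(u)|\le Cu^{\gamma'}e^{-\beta u^s},\label{N}\\
|(\Phi^\e)'(u)|+|(\Phi^\e)''(u)|\le Cu^{\gamma_1}e^{-\beta u^s}.\label{ND}
\end{gather}
They prove that
\begin{equation}\label{BT}
R_n^*(\LL_2)\sim\vv^2,\qquad R_n^*(x)\sim\frac{\vv^2}{2\pi b},
\end{equation}
that one kernel estimator attains both values, and that for $r<s/2$ this can be done
without knowing $\alpha,r,L$. Lacour (2006) made such rates explicit. Adaptation in
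rate for all $r<s$ was obtained by Comte, Rozenholc and Taupin (2006) in $\LL_2$ and by
Butucea and Comte (2009) at a point.

Less is known for other losses. Lounici and Nickl (2011) study the sup-norm. For the
present setting they indicate upper bounds with additional logarithmic factors.
Rebelles (2015) and Lepski and Willer (2019) give $\LL_p$ rates for classes of finite
smoothness and polynomially decaying $\Phi^\e$. Exact $\LL_p$ constants for analytic
functions are known in the direct white noise model, where the variance dominates
(Guerre and Tsybakov (1998)). It is also known that widely spread densities slow down
estimation on $\R$ when $p$ is small (Hasminskii and Ibragimov (1990), Juditsky and
Lambert-Lacroix (2004)). We know of no earlier result giving even the exact order of
$R_n^*(\LL_p)$ for $p\ne2$.

To describe our results, let $c_p$ be the norm of the cosine in
$\LL_p([0,2\pi],d\vartheta/2\pi)$. For $2\le p\le\infty$ let
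\begin{equation}\label{kappa}
\kappa_p=\sup\Big\{\|F\|_p:\ \Phi^F=0\text{ on }(-\infty,0),\quad
\frac1{2\pi}\int_0^\infty|\Phi^F(v)|^2e^{2v}dv\le1\Big\},
\end{equation}
where $F$ is complex valued. This number is finite by the Hausdorff--Young and H\"older
inequalities. We have $\kappa_2=1$ and $\kappa_\infty=(4\pi)^{-1/2}$; we have no closed form
for intermediate $p$. Put
\begin{equation}\label{psi}
\psi_n(p)=\begin{cases}
c_p\,(2\vv^2)^{1-1/p},&1\le p\le2,\\[2pt]
\sqrt2\,c_p\,\kappa_p\,b^{1/p-1/2}\,\vv,&2\le p\le\infty .
\end{cases}
\end{equation}
Our main result, Theorem~\ref{main}, states that
$$
R_n^*(\LL_p)\sim\psi_n^2(p)\quad\text{for all }1<p\le\infty,\qquad
R_n^*(x)\sim\psi_n^2(\infty).
$$
It holds for all $0<r<s<\infty$ under conditions weaker than (\ref{N})--(\ref{ND}), and the
estimators do not use $\alpha,r,L$. Since $\psi_n^2(2)=\vv^2$ and
$\psi_n^2(\infty)=\vv^2/(2\pi b)$, it contains (\ref{BT}). It also shows that passing from
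one point to the supremum over $\R$ costs nothing, even in the constant.

The most delicate case is $p<2$, where the kernel estimator is not even uniformly
consistent. The least favorable densities then look locally like $a(1\pm\cos\tau x)$ with
$a\approx2\vv^2$, and only positivity limits the amplitude of the oscillation. We use
positivity through a local form of Fej\'er's inequality for nonnegative trigonometric
polynomials, and combine it with smoothness by complex interpolation. As in Donoho (1994),
the constants come from a deterministic problem of optimal recovery.

One might hope for two further improvements: to assume nothing on the noise beyond
(\ref{N}) and the absence of zeros, and to have one estimator that is sharp for every $p>1$.
Theorems~\ref{chirp} and~\ref{nosim} show that both are impossible. The case $r\ge s$ is not
considered here.

\section{The estimator, its bias and stochastic error}

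Throughout, $n$ is large enough, and $C,c$ are positive constants that do not depend on $n$
or $f$ and may change from line to line. We put
$$
\rho=\alpha\tau^r,\qquad \ell=\log\log n,\qquad M=\sqrt\ell,\qquad
\theta=2-2/p\quad(\text{for }p\le2).
$$
Thus $e^{C\ell}$ is a power of $\log n$. We have $\tau\asymp(\log n)^{1/s}$ and $b=r\rho/\tau$.
Every power of $\ell$ is $o(\rho)$ and $o(\tau^{s-r})$, and $\vv=n^{-o(1)}$. Taylor's formula gives
\begin{equation}\label{taylor}
\alpha(\tau+v)^r=\rho+bv+o(1)\quad\text{uniformly in }|v|\le2M/b .
\end{equation}

For a bounded function $\lambda$ with compact support, let $\lambda[g]$ be the function with
Fourier transform $\lambda\Phi^g$. If $\lambda(u)=I(|u|\le T)$ we write $\Pi_Tg$. By Plancherel's
formula,
\begin{equation}\label{tail}
\|f-\Pi_Tf\|_2\le\sqrt L\,e^{-\alpha T^r},\qquad f\in\A .
\end{equation}
We use the following filters, with parameters $T,B>0$:
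\begin{equation}\label{filter}
\lambda_{T,B}(u)=I(|u|\le T)\times\begin{cases}
1,&2\le p\le\infty,\\[2pt]
1-e^{-2\theta B(T-|u|)}\Big(1-\dfrac{B(T-|u|)}M\Big)_+^2,&1<p<2 .
\end{cases}
\end{equation}
The second one is a truncated filter of the type introduced by Pinsker (1980), with an
exponent that depends on $p$. In both cases $0\le\lambda_{T,B}\le1$, and $\lambda_{T,B}(u)=1$ for
$|u|\le T-M/B$.

\begin{proposition}\label{bias}
Let $1<p\le\infty$, $T=\tau+o(1/b)$ and $B=b(1+o(1/M))$. Then
$$
\sup_{f\in\A}\|f-\lambda_{T,B}[f]\|_p\le\psi_n(p)(1+o(1)).
$$
\end{proposition}

\begin{proof}
Put $W=M/B$, so that $W=o(T)$. By (\ref{taylor}), $\alpha(T+v)^r=\rho+Bv+o(1)$ uniformly in
$|v|\le W$. Since $|\Phi^f|$ is even, positive frequencies carry half of $\|f\|_*^2$. Hence
\begin{equation}\label{local}
\frac1{2\pi}\int_{-W}^W|2\Phi^f(T+v)|^2e^{2Bv}dv\le2\vv^2(1+o(1)).
\end{equation}

{\it The case $p\ge2$.} Define $F$ by $\Phi^F(v)=2\Phi^f(T+v)I(0\le v\le W)$. Then
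$$
f-\Pi_Tf=\Re(e^{-iTx}F)+(f-\Pi_{T+W}f).
$$
Applying (\ref{kappa}) to $F(B\,\cdot)$ and using (\ref{local}), we get
$\|F\|_p\le\sqrt2\,\kappa_pB^{1/p-1/2}\vv(1+o(1))$. By Lemma~\ref{average} of the Appendix, the
first term has norm at most $\psi_n(p)(1+o(1))$. For the second, let $1/p^*=1/2-1/p$. The
Hausdorff--Young and H\"older inequalities give
$$
\|f-\Pi_{T+W}f\|_p\le C\big\|e^{-\alpha|u|^r}I(|u|>T+W)\big\|_{p^*}
\le Cb^{-1/p^*}e^{-\alpha(T+W)^r}\le Ce^{-M}\psi_n(p).
$$

{\it The case $p<2$. Step 1: positivity.} Let $k$ be the probability density with
characteristic function $\Delta(v)=(1-|v|/W)_+$, and put
$$
Z_j=k*(fe^{ijT\cdot}),\qquad\text{so that}\qquad\Phi^{Z_j}(v)=\Delta(v)\Phi^f(jT+v).
$$
Then $Z_0$ is a probability density and $|Z_j|\le Z_0$. Let $d=\lceil\ell\rceil$. The Fej\'er
polynomial $\sum_{|j|<d}(1-|j|/d)e^{ij(Ty+\vartheta)}$ is nonnegative. Multiplying it by $f(y)$ and
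convolving with $k$, we obtain, for all $x$ and $\vartheta$,
$$
Z_0(x)+2\sum_{j=1}^{d-1}(1-j/d)\Re\big(e^{ij\vartheta}Z_j(x)\big)\ge0 .
$$
Choose $\vartheta$ so that $e^{i\vartheta}Z_1(x)=-|Z_1(x)|$. This gives
$$
2|Z_1|\le\frac d{d-1}Z_0+2\sum_{j=2}^{d-1}|Z_j| .
$$
For $j\ge2$ we have $\|Z_j\|_2\le\sqrt L\,e^{-\alpha(2T-W)^r}\le\vv e^{-c\rho}$. Write $2Z_1=U+V$, where
$U$ has the same argument as $Z_1$ and $|U|=\min\{2|Z_1|,\,dZ_0/(d-1)\}$. Then $|V|\le Z_0$ and
$|V|\le2\sum_{j=2}^{d-1}|Z_j|$. Therefore
\begin{equation}\label{UV}
\|U\|_1\le1+o(1),\qquad\|V\|_1\le1,\qquad e^M\|V\|_2=o(\vv).
\end{equation}

{\it Step 2: interpolation.} The functions $G_1=k*U$ and $G_2=k*V$ have spectrum in $[-W,W]$.
So they are entire, and $G_j(\cdot+iy)$ has Fourier transform $e^{yv}\Phi^{G_j}(v)$. Their sum $G$
has Fourier transform $2\Delta^2(v)\Phi^f(T+v)$. By (\ref{UV}) and (\ref{local}),
$$
\|G_2(\cdot+iB)\|_2\le e^M\|V\|_2=o(\vv),\qquad\|G_1(\cdot+iB)\|_2\le\sqrt2\,\vv(1+o(1)).
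$$
Also $\|G_1\|_1\le1+o(1)$ and $\|G_2\|_1\le1$. Lemma~\ref{lines}, applied to $G_1$ and to $G_2$, yields
$$
\|G(\cdot+i\theta B)\|_p\le(\sqrt2\,\vv)^\theta(1+o(1)).
$$
Let $F$ be the convolution of $G(\cdot+i\theta B)$ with the Cauchy density whose characteristic
function is $e^{-\theta B|v|}$. Then $\|F\|_p$ obeys the same bound, and
$$
\Phi^F(v)=2\Phi^f(T+v)\Delta^2(v)\min\{1,e^{2\theta Bv}\}.
$$
By Lemma~\ref{average}, $\|\Re(e^{-iTx}F)\|_p\le\psi_n(p)(1+o(1))$.

{\it Step 3: the remainder.} By (\ref{filter}), the function
$f-\lambda_{T,B}[f]-\Re(e^{-iTx}F)$ has Fourier transform
$\Phi^f(u)\big(1-\Delta^2(|u|-T)\big)I(|u|>T)$. Hence it equals
$$
\frac2W\int_0^W(f-\Pi_{T+t}f)\,\Delta(t)\,dt .
$$
By Lemma~\ref{weak} and (\ref{tail}), its $\LL_p$ norm is at most
$$
\frac CW\int_0^W(\vv e^{-Bt})^\theta dt\le\frac{C\vv^\theta}M=o(\psi_n(p)).\qedhere
$$
\end{proof}

We shall apply the filter to a preliminary estimator that is itself a probability density.
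This controls the stochastic error in $\LL_1$. For integers $0\le j\le(\log n)/4$ put
$$
T_j=\min\{T>0:\ |\Phi^\e(T)|=e^j/\sqrt n\}.
$$
These numbers decrease in $j$. Under (N$'$) we have $T_j\asymp(\log n)^{1/s}$ uniformly in $j$. Let
$$
\Gamma(g)=\Big(\int_{-T_0}^{T_0}\Big|\Phi^g(u)\Phi^\e(u)-\frac1n\sum_{k=1}^ne^{iuY_k}\Big|^2du\Big)^{1/2}.
$$
Fix a sequence of probability densities that is $\LL_1$-dense in the set of all probability
densities. Let $\tilde f$ be its first element satisfying
$\Gamma(\tilde f)\le\inf_g\Gamma(g)+n^{-1/2}$, the infimum being over all probability densities.
Since $\Gamma$ is continuous on $\LL_1$, the estimator $\tilde f$ is well defined and measurable.

\begin{proposition}\label{stoch}
Let (N$\,'$) hold. For every density $f$ there is an event $\Omega$ with $P_f(\Omega)\ge1-1/n$ on which
$$
\|\Pi_{T_j}(\tilde f-f)\|_2\le e^{-j+C\ell}\quad\text{for all }0\le j\le(\log n)/4 .
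$$
\end{proposition}

\begin{proof}
We have $E_f\Gamma^2(f)\le2T_0/n$, and changing one observation changes $\Gamma(f)$ by at most
$2\sqrt{2T_0}/n$. By the bounded differences inequality, the event
$\Omega=\{\Gamma(f)\le\sqrt{2T_0/n}\,(1+\sqrt{2\log n})\}$ has probability at least $1-1/n$. On
$\Omega$, the norm of $(\Phi^{\tilde f}-\Phi^f)\Phi^\e$ in $\LL_2[-T_0,T_0]$ is at most
$2\Gamma(f)+n^{-1/2}\le e^{C\ell}/\sqrt n$. It remains to note that $|\Phi^\e|\ge e^j/\sqrt n$ on
$[-T_j,T_j]$.
\end{proof}

\section{Choice of the filter and upper bounds for the risks}

Let $J$ be the set of integers in $[\ell^2,(\log n)/4]$. For $j\in J$ put
$$
B_j=\frac{j\log j}{T_j\log T_j},\qquad\lambda_j=\lambda_{T_j,B_j},\qquad\hat f_j=\lambda_j[\tilde f].
$$
The index $j$ is a guess for $\rho$. Since $\log\rho/\log\tau\to r$, a correct guess also makes $B_j$
close to $b$, so that a family with one parameter suffices. We select $j$ by the method of
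Lepski (1991):
$$
\hat\jmath=\max\big\{j\in J:\ \|\hat f_j-\hat f_i\|_2\le e^{-i+2\ell^2}\text{ for all }i\in J,\ i\le j\big\},
\qquad\hat f^{(p)}=\hat f_{\hat\jmath}.
$$
This estimator depends only on the data, on $f^\e$ and on $\min(p,2)$.

\begin{theorem}\label{upper}
Let $\alpha,L>0$, $0<r<s<\infty$, and let (N$\,'$) hold. Then, for every $1<p\le\infty$,
$$
\limsup_{n\to\infty}R_n(\LL_p,\hat f^{(p)})\,\psi_n^{-2}(p)\le1 .
$$
\end{theorem}

\begin{proof}
Put $j_1=\lceil\rho+\ell^2\rceil$ and $j_2=\lceil\rho+3\ell^2\rceil$. Both belong to $J$. For
$j_1\le j\le j_2$, (N$'$) and (\ref{tau}) give $T_j^s=\tau^s+o(\tau^{s-r})$. Hence $T_j=\tau+o(1/b)$.
Also $\log j/\log T_j=r+O(1/\ell)$, so $B_j=b(1+O(1/\ell))$. These relations are uniform in $j$,
and Proposition~\ref{bias} gives
\begin{equation}\label{good}
\max_{j_1\le j\le j_2}\ \sup_{f\in\A}\|f-\lambda_j[f]\|_p\le\psi_n(p)(1+o(1)).
\end{equation}

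Next we show that $\hat\jmath\ge j_1$ on $\Omega$. Let $i\in J$, $i\le j_1$. The filter $\lambda_i$ equals $1$
on $[-S_i,S_i]$, where $S_i=T_i-M/B_i\ge T_{j_1}(1-C\ell^{3/2}/i)$. Since
$\alpha T_{j_1}^r\ge\rho-1\ge i-\ell^2-2$, we get
$$
\alpha S_i^r\ge(i-\ell^2-2)(1-C\ell^{3/2}/i)\ge i-\ell^2-C\ell^{3/2}.
$$
By (\ref{tail}) and Proposition~\ref{stoch}, on $\Omega$,
$$
\|\hat f_i-f\|_2\le e^{-i+C\ell}+\sqrt L\,e^{-\alpha S_i^r}\le\tfrac12e^{-i+2\ell^2}.
$$
The triangle inequality now gives $\hat\jmath\ge j_1$.

Put $j=\min(\hat\jmath,j_2)$ and $h=\hat f_{\hat\jmath}-\lambda_j[f]$. By the definition of $\hat\jmath$, on $\Omega$,
$$
\|h\|_2\le\|\hat f_{\hat\jmath}-\hat f_j\|_2+\|\lambda_j[\tilde f-f]\|_2
\le e^{-j_2+2\ell^2}+e^{-j_1+C\ell}\le\vv e^{-\ell^2/2}.
$$
The spectrum of $h$ lies in $[-T_0,T_0]$, so $\|h\|_\infty\le\sqrt{T_0}\,\|h\|_2$. For $p\ge2$ it
follows that $\|h\|_p\le e^{C\ell}\|h\|_2$. For $p<2$ every $\lambda_i$, $i\in J$, has Lipschitz
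constant at most $e^{C\ell}$. By inequality (\ref{carlson}) of the Appendix, it is the Fourier
transform of a function of $\LL_1$ norm at most $e^{C\ell}$. As $f$ and $\tilde f$ are densities,
$\|h\|_1\le e^{C\ell}$, and H\"older's inequality gives $\|h\|_p\le e^{C\ell}\|h\|_2^\theta$. In both cases
$\|h\|_p=o(\psi_n(p))$. Together with (\ref{good}), this shows that
$\|\hat f^{(p)}-f\|_p\le\psi_n(p)(1+o(1))$ on $\Omega$, uniformly in $f\in\A$.

Finally, we always have $\|\hat f_i\|_2\le\sqrt{T_0}$. The same comparisons of norms give
$\|\hat f^{(p)}\|_p\le e^{C\ell}$, and $\|f\|_p\le C$ on $\A$. So the complement of $\Omega$ adds at most
$e^{C\ell}/n=o(\psi_n^2(p))$ to the risk.
\end{proof}

For comparison, consider the kernel estimator
\begin{equation}\label{kernel}
\bar f_T(x)=\frac1n\sum_{k=1}^nK_T(x-Y_k),\qquad
K_T(x)=\frac1{2\pi}\int_{-T}^T\frac{e^{-iux}}{\Phi^\e(u)}\,du ,
\end{equation}
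whose mean is $\Pi_Tf$. Butucea and Tsybakov (2004) choose $T$ by
$2\alpha T^r+2\beta T^s=\log n-\ell^2$, so that $T=\tau+o(1/b)$. Under (\ref{N}) we have
$E_f\|\bar f_T-\Pi_Tf\|_2^2\le\|K_T\|_2^2/n\le\vv^2e^{-\ell^2+C\ell}$. Proposition~\ref{bias} and the
above comparison of norms show that $\bar f_T$ obeys the bound of Theorem~\ref{upper} for every
$p\ge2$.

For $1<p<2$ its maximal risk tends to infinity. Indeed, dilate $f$ more and more, with $n$ fixed.
Then $\|f\|_p\to0$ and the observations move apart. By Fatou's lemma and the Hausdorff--Young
inequality, $R_n(\LL_p,\bar f_T)\ge n^{2/p-2}\|K_T\|_p^2\ge n^{2/p-1-o(1)}$.

\section{Minimax lower bounds, sharp optimality and its limits}

Lower bounds in deconvolution are usually proved under conditions on two derivatives of $\Phi^\e$
(Fan (1991), Butucea and Tsybakov (2004)) or on one (Lounici and Nickl (2011)). We use instead
the error of best approximation
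$$
\mathcal E(T)=\inf\{\|f^\e-g\|_1:\ g\in\LL_1(\R)\text{ has spectrum in }[-T,T]\}.
$$

\noindent{\bf Assumption (A).} {\it $\mathcal E(T)\le\exp(-\beta T^s+o(T^{s-r}))$ as $T\to\infty$.}
\medskip

By Lemma~\ref{implies}, the conditions of Butucea and Tsybakov imply (N$'$) and (A).

\begin{theorem}\label{lower}
Let $\alpha,L>0$, $0<r<s<\infty$, and let (A) hold. Then, for all $1\le p\le\infty$ and $x\in\R$,
$$
\liminf_{n\to\infty}R_n^*(\LL_p)\,\psi_n^{-2}(p)\ge1,\qquad
\liminf_{n\to\infty}R_n^*(x)\,\psi_n^{-2}(\infty)\ge1 .
$$
\end{theorem}

The proof is in Section~\ref{s5}. The pointwise risk of $\hat f^{(\infty)}$ does not exceed its
sup-norm risk, so Theorems~\ref{upper} and~\ref{lower} give our main result.

\begin{theorem}\label{main}
Let $\alpha,L>0$, $0<r<s<\infty$, and let (N$\,'$) and (A) hold. Then, for all $1<p\le\infty$ and $x\in\R$,
\begin{gather*}
\lim_{n\to\infty}R_n(\LL_p,\hat f^{(p)})\,\psi_n^{-2}(p)=\lim_{n\to\infty}R_n^*(\LL_p)\,\psi_n^{-2}(p)=1,\\
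\lim_{n\to\infty}R_n(x,\hat f^{(\infty)})\,\psi_n^{-2}(\infty)=\lim_{n\to\infty}R_n^*(x)\,\psi_n^{-2}(\infty)=1,
\end{gather*}
where $\psi_n(p)$ is given by (\ref{psi}). The estimator $\hat f^{(p)}$ does not depend on $\alpha,r,L$,
and it is the same for all $p\ge2$.
\end{theorem}

The value $p=1$ is degenerate: since $\psi_n(1)=2/\pi$, Theorem~\ref{lower} rules out uniformly
consistent estimation in $\LL_1$. As an example of Theorem~\ref{main}, take standard normal noise
and $r=1$. Then $\tau=\sqrt{\log n+\alpha^2}-\alpha$, and
$$
R_n^*(\LL_p)\sim c_p^2\Big(2Le^{2\alpha^2-2\alpha\sqrt{\log n}}\Big)^{2-2/p}\quad(1<p\le2),\qquad
R_n^*(\LL_\infty)\sim\frac L{2\pi\alpha}e^{2\alpha^2-2\alpha\sqrt{\log n}} .
$$

The upper bounds involve only $|\Phi^\e|$, which may suggest that (\ref{ND}) and (A) are technical
conditions. The next theorem shows that without them even the rates in (\ref{BT}), which are
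$n^{-o(1)}$, can be wrong.

\begin{theorem}\label{chirp}
For any $\beta,s>0$ there is a noise density such that $\Phi^\e$ has no zeros,
$|\Phi^\e(u)|=c_0e^{-\beta|u|^s}$ for $|u|\ge1$ with a constant $c_0>0$, and for all $\alpha,r,L>0$
$$
\sup_xR_n^*(x)\le\frac{(\log n)^C}n,\qquad R_n^*(\LL_2)\le\frac{(\log n)^C}{\sqrt n}.
$$
\end{theorem}

Our last result shows that the dependence of the estimator on $p$ cannot be removed in general.

\begin{theorem}\label{nosim}
There is an absolute constant $p_0>1$ with the following property. Let $r<s/2$, let (A) hold,
and let $1<p<p_0$. If estimators $\hat f_n$ satisfy
$\limsup_nR_n(\LL_2,\hat f_n)\psi_n^{-2}(2)\le1$, then
$\liminf_nR_n(\LL_p,\hat f_n)\psi_n^{-2}(p)>1$.
\end{theorem}

Theorems~\ref{chirp} and~\ref{nosim} are proved in Section~\ref{s6}.

\section{Proof of Theorem \ref{lower}}\label{s5}

\subsection{Reduction to the construction of a perturbation}

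Let $q$ be the density with $\Phi^q(u)=(1-|u|)_+e^{-|u|}$, and let $w(x)=(1+x^2)^{-1}$. Both $q$ and
$q*f^\e$ are convolutions of the Cauchy density with a probability density. Hence
\begin{equation}\label{qw}
q\ge cw,\qquad q*f^\e\ge cw .
\end{equation}
We call a sequence of real integrable functions $H=H_n$ a {\it perturbation} if, for some fixed
$\delta_0>0$, the spectrum of $H$ lies in $\{\tau+\delta_0/b\le|u|\le2\tau\}$.

Assumption (A) says nothing about where $H*f^\e$ is located on the line. We therefore add to the
hypotheses a small component that covers it.

\begin{lemma}\label{mask}
Let (A) hold and let $H$ be a perturbation. There is a probability density $m=m_n$ such that
$\|m\|_*\le\|q\|_*$ and
$$
n\int\frac{(H*f^\e)^2}{m*f^\e}\le\|H\|_1^2\,\vv^{-2}\exp(-c\tau^{s-r}).
$$
\end{lemma}

\begin{proof}
Put $D=H*f^\e$ and $T=\tau+\delta_0/b$. If $g\in\LL_1$ has spectrum in $[-T,T]$, then $H*g=0$.
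Hence $\|D\|_1\le\|H\|_1\mathcal E(T)$. Let $m=|D|*q/\|D\|_1$, or $m=q$ if $D=0$. Then
$|\Phi^m|\le\Phi^q$. By Lemma~\ref{dom} and (\ref{qw}),
$$
|D|\le C\tau\,|D|*q*f^\e=C\tau\|D\|_1\,m*f^\e .
$$
So the integral is at most $C\tau\|D\|_1^2$. Finally, $T^s-\tau^s\ge c\tau^{s-r}$, and (A) and
(\ref{tau}) give $n\mathcal E^2(T)\le\exp(2\rho-c\tau^{s-r})$.
\end{proof}

The next lemma is a form of Assouad's argument (see Tsybakov (2009), Chapter~2). We use the
standard fact that, if the $\chi^2$-divergence between two laws is $o(1/n)$, then the total
variation distance between their $n$-fold products tends to $0$.

\begin{lemma}\label{scheme}
Let (A) hold. Let $H$ be a perturbation, $g=g_n$ a probability density and $N=N_n\ge1$ an integer
such that
\begin{equation}\label{cond}
|H|\le g,\qquad\limsup_{n\to\infty}N^{-1}\|g\pm H\|_*^2<L,\qquad N^{-1}\|H\|_1^2\le\vv^2e^{C\ell}.
\end{equation}
If $N=1$ or $p\le2$, then $R_n^*(\LL_p)\ge(1+o(1))\big(N^{1/p-1}\|H\|_p\big)^2$. If $N=1$, then also
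$R_n^*(x)\ge(1+o(1))H^2(0)$.
\end{lemma}

\begin{proof}
Take $m$ from Lemma~\ref{mask} and $\eta=1/\log n$. For $S>0$ and $\xi\in\{-1,1\}^N$ define the densities
$$
g_{\pm1}=(1-\eta)(g\pm H)+\eta m,\qquad f_\xi(x)=\frac1N\sum_{k=1}^Ng_{\xi_k}(x-kS).
$$
Let $S\to\infty$ with $n$ fixed. By the Riemann--Lebesgue lemma,
$\|f_\xi\|_*^2\to N^{-2}\sum_k\|g_{\xi_k}\|_*^2$, and this limit is less than $L$. So all the $f_\xi$
belong to $\A$ for large $S$.

Let $\xi,\xi'$ differ only in coordinate $k$. Since $f_\xi\ge\eta N^{-1}m(\cdot-kS)$,
$$
n\int\frac{(f_{\xi'}*f^\e-f_\xi*f^\e)^2}{f_\xi*f^\e}\le\frac{4n}{N\eta}\int\frac{(H*f^\e)^2}{m*f^\e}
\le\exp(C\ell-c\tau^{s-r})\to0 .
$$
Thus the measure $\min(P_{f_\xi},P_{f_{\xi'}})$ has mass $1-o(1)$, uniformly in $S,\xi,k$.

Write $\|\cdot\|_{p,k}$ for the $\LL_p$ norm on the interval of length $S$ centered at $kS$. Then
$\|f_\xi-f_{\xi'}\|_{p,k}=2d_S$, where $d_S\to(1-\eta)\|H\|_p/N$ as $S\to\infty$. For any estimator
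$\hat f$ and any $t\ge1$, the triangle inequality and convexity give
$$
\tfrac12E_{f_\xi}\|\hat f-f_\xi\|_{p,k}^t+\tfrac12E_{f_{\xi'}}\|\hat f-f_{\xi'}\|_{p,k}^t\ge(1-o(1))\,d_S^t .
$$
If $N=1$, take $t=2$. If $p\le2$, take $t=p$, average over $\xi$ and sum over $k$. This gives
$\max_\xi E_{f_\xi}\|\hat f-f_\xi\|_p^p\ge(1-o(1))Nd_S^p$, and we apply Jensen's inequality. In both
cases we then let $S\to\infty$.

For the pointwise risk, the same argument applies to the two densities $g_{\pm1}(\cdot-x)$, whose
values at $x$ differ by $2(1-\eta)H(0)$.
\end{proof}

\subsection{Lower bound at a point and in $\LL_p$, $p\ge2$}\label{s52}

Fix $0<\delta<1$. By density, there is a function $F$ with $\Phi^F\in C_c^\infty(0,\infty)$ such that
$$
\frac1{2\pi}\int|\Phi^F(v)|^2e^{2v}dv=1,\qquad\|F\|_p\ge(1-\delta)\kappa_p .
$$
After a translation and a multiplication by a constant of modulus one, $F(0)=\|F\|_\infty$. Put
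$$
H(x)=(1-\delta)\sqrt2\,\vv\,b^{-1/2}\,\Re\big(e^{-i\tau x}F(x/b)\big).
$$
This is a perturbation. By (\ref{taylor}), Lemma~\ref{average} and the bound $|F|\le Cw$,
\begin{equation}\label{H}
\|H\|_*\to(1-\delta)\sqrt L,\qquad\|H\|_p\ge(1-\delta)^2\psi_n(p)(1+o(1)),\qquad|H|\le\vv e^{C\ell}w .
\end{equation}
For $p=\infty$ we also have $H(0)\ge(1-\delta)^2\psi_n(\infty)$.

Let $g(x)=tq(tx)$, with $t>0$ fixed and so small that $\|g\|_*<\delta\sqrt L$. Since
$\vv e^{C\ell}\to0$, conditions (\ref{cond}) hold with $N=1$. It remains to apply
Lemma~\ref{scheme} and let $\delta\to0$.

\subsection{Lower bound in $\LL_p$, $1\le p\le2$}

Fix $0<\delta<1$. For a probability density $a$, the ratio $\|a\|_p/\|a\|_2^\theta$ does not change when
$a$ is replaced by $ta(t\,\cdot)$. It equals $1$ for the uniform density on $[0,1]$. Convolve this
uniform density with $tq(t\,\cdot)$ for large $t$, and rescale. We obtain a density $a$ with
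spectrum in $[-1,1]$ and $\|a\|_p\ge(1-\delta)\|a\|_2^\theta$. Put
$$
g(x)=\frac\delta b\,a\Big(\frac{\delta x}b\Big),\qquad H(x)=g(x)\cos\big((\tau+2\delta/b)x\big),\qquad
N=\Big\lceil\frac{e^{7\delta}\|g\|_2^2}{2\vv^2}\Big\rceil .
$$
The spectrum of $H$ lies in $\{\tau+\delta/b\le|u|\le\tau+3\delta/b\}$, and $\|H\|_2^2=\|g\|_2^2/2$. Since
$\delta/b=o(\tau)$, we have $\|g\|_*\le e^{o(\rho)}\|g\|_2$. By (\ref{taylor}),
$$
N^{-1}\|g\pm H\|_*^2\le\frac{\|g\|_2^2}{2N}\,e^{2\rho+6\delta}(1+o(1))\le Le^{-\delta}(1+o(1)).
$$
Moreover $\|H\|_1\le1$ and $1/N\le\vv^2e^{C\ell}\to0$. So (\ref{cond}) holds. By Lemma~\ref{average},
$$
N^{1/p-1}\|H\|_p\sim c_p\,\frac{\|g\|_p}{\|g\|_2^\theta}\,\big(2e^{-7\delta}\vv^2\big)^{1-1/p}
\ge(1-\delta)e^{-7\delta}\psi_n(p).
$$
We apply Lemma~\ref{scheme} and let $\delta\to0$. This completes the proof of Theorem~\ref{lower}.
\qed

\section{Proofs of Theorems \ref{chirp} and \ref{nosim}}\label{s6}

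\subsection{Proof of Theorem \ref{chirp}}

We give $\Phi^\e$ a rapidly varying phase. The idea is that of pulse compression by chirps in
radar: each frequency band of the noise has a tiny Fourier transform, but it is spread over so long
an interval that its mass is not tiny.

{\it Construction of the noise.} Let $a>0$ be a constant to be chosen. Let $\Theta$ be an odd real
$C^2$ function that vanishes on $[-1,1]$ and satisfies
$$
\Theta''(u)=u^{-a}e^{2\beta u^s},\qquad u\ge2 .
$$
Define the real function $h$ by $\Phi^h(u)=\exp\big(-\beta\max(1,|u|)^s+i\Theta(u)\big)$. For integers
$k\ge k_0=\lceil2^s\rceil+1$ define $h_k$ by
$$
\Phi^{h_k}(u)=(1-|u^s-k|)_+\Phi^h(u)\quad(u>0),\qquad\Phi^{h_k}(u)=0\quad(u\le0).
$$
Then $h=h_0+2\Re\sum_{k\ge k_0}h_k$, where $\Phi^{h_0}$ is Lipschitz with compact support. By
(\ref{carlson}), $h_0\in\LL_1$.

On the spectrum of $h_k$ we have $|\Phi^h|\le e^{-\beta(k-1)}$ and
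$\Theta''\le(k-1)^{-a/s}e^{2\beta(k+1)}$. A translation of $h_k$ replaces $\Theta(u)$ by
$\Theta(u)-u\Theta'(k^{1/s})$. Applying (\ref{carlson}) to this translate, we get
$$
\|h_k\|_1^2\le k^{C_0}e^{-2\beta k}\big(1+(k-1)^{-a/s}e^{2\beta k}\big),
$$
where $C_0$ depends only on $\beta$ and $s$. Choose $a$ so large that $\sum_kk^{1/s}\|h_k\|_1<\infty$.
By Lemma~\ref{dom} and the bound $q\ge cw$,
$$
|h|\le\nu*q,\qquad\text{where}\quad\nu=C\Big(|h_0|+\sum_{k\ge k_0}k^{1/s}|h_k|\Big)\in\LL_1 .
$$
Put $g=(\nu+\nu(-\,\cdot))*q+2\|\nu\|_1q$. Then $g\ge|h|$, $\Phi^g\ge0$, and the spectrum of $g$ lies in
$[-1,1]$. Choose $c_0>0$ so that $f^\e=c_0(g+h)$ is a probability density. Then
$\Phi^\e\ge c_0e^{-\beta}$ on $[-1,1]$ and $\Phi^\e=c_0\Phi^h$ for $|u|\ge1$. So $|\Phi^\e|$ has the
required form.

{\it Pointwise risk.} Van der Corput's lemma (Stein (1993), Chapter~VIII, \S1) states that
$|\int_IAe^{i\Psi}|\le C\mu^{-1/2}\max_IA$ if, on the interval $I$, $\Psi$ is real and smooth with
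$|\Psi''|\ge\mu$, and $A$ is smooth, positive and monotone. Hence, for any interval
$I\subset[k^{1/s},(k+1)^{1/s}]$, $k\ge k_0$, and any $x$,
$$
\Big|\int_I\frac{e^{-iux}}{\Phi^\e(u)}\,du\Big|\le Ce^{\beta(k+1)}\big((k+1)^{-a/s}e^{2\beta k}\big)^{-1/2}
\le Ck^{a/(2s)} .
$$
Take $T=(\alpha^{-1}\log n)^{1/r}$ in (\ref{kernel}). Summing over $k\le T^s$, and treating negative $u$
by conjugation, we obtain $\|K_T\|_\infty\le e^{C\ell}$. So the variance of $\bar f_T(x)$ is at most
$e^{C\ell}/n$. The bias $\Pi_Tf-f$ has $\LL_2$ and $\LL_\infty$ norms at most $e^{C\ell}/n$, by
(\ref{tail}) and the Cauchy--Schwarz inequality. This proves the first bound.

{\it The $\LL_2$ risk.} Let $d=\lceil T^s\rceil$. Since $\|K_T\|_2\le e^{Cd}$, we have
$\|K_T\|_{2d}\le\|K_T\|_\infty^{1-1/d}\|K_T\|_2^{1/d}\le e^{C\ell}$. Symmetrization and Khintchine's
inequality give
$$
E_f|\bar f_T(x)-\Pi_Tf(x)|^{2d}\le(8d/n)^dE_f|K_T(x-Y_1)|^{2d}.
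$$
Integrating in $x$ and adding the bias, we get $E_f\|\bar f_T-f\|_{2d}^{2d}\le t^{2d}$ on $\A$, with
$t=e^{C\ell}/\sqrt n$. Put $\hat f=\bar f_TI(|\bar f_T|>2t)$. At every point,
$$
|\hat f-f|^2\le3tf+9t^{2-2d}|\bar f_T-f|^{2d}.
$$
Indeed, suppose that $|\bar f_T-f|\le t$. Then either $\hat f=\bar f_T$ and $f>t$, or $\hat f=0$ and
$f\le3t$; in both cases the first term is an upper bound. If $|\bar f_T-f|>t$, then
$|\hat f-f|\le3|\bar f_T-f|$, and the second term is an upper bound. Therefore
$R_n(\LL_2,\hat f)\le3t+9t^2$. \qed

\subsection{Proof of Theorem \ref{nosim}}

We construct four densities that cannot be told apart. Sharpness in $\LL_2$ forces the estimator to
be close to one of them, which is too far from another in $\LL_p$.

Fix $\omega>2$ and $\sigma>0$. Put $T=\tau+1/b$, $\nu=\omega/b$, $t=\sigma\vv^2$, $a(x)=tq(tx)$, and
$$
g=a\big[1+\tfrac23\cos\nu x+\tfrac13\cos(T-\nu)x\big],\qquad
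H_1=a\big[\cos Tx+\tfrac13\cos(T+\nu)x\big].
$$
Since $t=o(1/b)$, the function $H_1$ is a perturbation, the spectrum of $g$ lies in $[-\tau,\tau]$, and
both $g$ and $g+H_1=a(1+\frac23\cos\nu x)(1+\cos Tx)$ are probability densities. The terms $a$ and
$a\cos\nu x$ have $\|\cdot\|_*$-norm at most $\vv e^{o(\rho)}=o(1)$. Applying (\ref{taylor}) to the other
terms, we get
$$
\|g\|_*^2\le C_1\sigma e^{-2\omega}L,\qquad\|g+H_1\|_*^2\le C_1\sigma e^{2\omega}L,
$$
with an absolute constant $C_1$. Take $\sigma=e^{-2\omega}/(2C_1)$ and $\delta=C_1\sigma e^{-2\omega}$. Let $H_2$
be the perturbation of Section~\ref{s52} for $p=2$ and this $\delta$. Let $m_1,m_2$ be given by
Lemma~\ref{mask} for $H_1,H_2$. With $\eta=1/\log n$ put
$$
f_0=(1-\eta)g+\tfrac\eta3(q+m_1+m_2),\qquad f_1=f_0+(1-\eta)H_1,\qquad f_\pm=f_0\pm H_2 .
$$
These are densities, because $|H_2|\le\eta q/3$ by (\ref{H}). We have $\|f_1\|_*^2\le L/2+o(1)$. The
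spectra of $g$ and $H_2$ are disjoint, so $\|f_\pm\|_*^2\le L(\delta+(1-\delta)^2+o(1))<L$. Thus
$f_1,f_\pm\in\A$.

As $r<s/2$, we have $\rho=o(\tau^{s-r})$. Lemma~\ref{mask} then shows that the $\chi^2$-divergences of
$f_1*f^\e$ and $f_\pm*f^\e$ from $f_0*f^\e$ are $o(1/n)$. Hence the measure
$Q=\min(P_{f_1},P_{f_+},P_{f_-})$ has mass $1-o(1)$. We integrate the identity
$$
\tfrac12\|\hat f_n-f_+\|_2^2+\tfrac12\|\hat f_n-f_-\|_2^2=\|H_2\|_2^2+\|\hat f_n-f_0\|_2^2
$$
with respect to $Q$. The hypothesis on $\hat f_n$ and (\ref{H}) give
\begin{equation}\label{close}
\int\|\hat f_n-f_0\|_2^2\,dQ\le\big(1-(1-\delta)^4+o(1)\big)\vv^2\le5\delta\vv^2=5C_1e^{-2\omega}t .
\end{equation}

By Lemma~\ref{average}, and since $\nu/t\to\infty$,
$$
\|H_1\|_1=(c_1+o(1))\int a(x)\big|1+\tfrac13e^{-i\nu x}\big|\,dx\to c_1\mu,\qquad
\mu=\frac1{2\pi}\int_0^{2\pi}\big|1+\tfrac13e^{i\vartheta}\big|\,d\vartheta>1 .
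$$
Let $I=[-A/t,A/t]$. The triangle inequality, the Cauchy--Schwarz inequality and (\ref{close}) yield
$$
E_{f_1}\int_I|\hat f_n-f_1|\ge c_1\mu-\frac43\int_{|x|>A}q-\sqrt{10C_1A}\,e^{-\omega}-o(1).
$$
Fix $\mu'\in(1,\mu)$. Choose $A$, and then $\omega$, so that the right side exceeds $c_1\mu'$ for large $n$.
Then $A$ and $\sigma$ are absolute constants. By H\"older's inequality, for $1<p\le2$,
$$
\frac{E_{f_1}\|\hat f_n-f_1\|_p}{\psi_n(p)}\ge\mu'\,\frac{c_1}{c_p}\Big(\frac\sigma{4A}\Big)^{1-1/p}.
$$
The right side depends only on $p$ and tends to $\mu'>1$ as $p\to1$. \qed

\section{Appendix}

This section collects standard tools of Fourier analysis. The Carlson--Beurling inequality states
that, if $\Phi^h$ is absolutely continuous and $\Phi^h,(\Phi^h)'\in\LL_2$, then
\begin{equation}\label{carlson}
\|h\|_1^2\le C\,\|\Phi^h\|_2\,\|(\Phi^h)'\|_2
\end{equation}
with an absolute constant $C$.

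\begin{lemma}\label{average}
Let $1\le p\le\infty$, $T>0$, and let $F\in\LL_p$ have spectrum in $[-W,W]$. Then
$$
\big|\,\|\Re(e^{-iTx}F)\|_p-c_p\|F\|_p\big|\le\pi(W/T)\|F\|_p .
$$
\end{lemma}

\begin{proof}
For $|\vartheta|\le\pi$ put $g_\vartheta(x)=\Re(e^{-i(Tx+\vartheta)}F(x))$. Then
$|g_0(x+\vartheta/T)-g_\vartheta(x)|\le|F(x+\vartheta/T)-F(x)|$. Bernstein's inequality $\|F'\|_p\le W\|F\|_p$
gives $|\,\|g_0\|_p-\|g_\vartheta\|_p|\le\pi(W/T)\|F\|_p$. It remains to note that the norm of
$\vartheta\mapsto\|g_\vartheta\|_p$ in $\LL_p(d\vartheta/2\pi)$ equals $c_p\|F\|_p$.
\end{proof}

\begin{lemma}\label{lines}
Let $1<p<2$, $B>0$, and let $G\in\LL_1$ have compact spectrum. Then
$$
\|G(\cdot+i\theta B)\|_p\le\|G\|_1^{1-\theta}\,\|G(\cdot+iB)\|_2^\theta .
$$
\end{lemma}

\begin{proof}
We use Thorin's argument. The exponent conjugate to $p$ is $2/\theta$. Let $\zeta$ be a simple function
with compact support and $\|\zeta\|_{2/\theta}=1$. The function
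$$
\Psi(z)=\int_{\zeta\ne0}G(x+izB)\,|\zeta(x)|^{z/\theta-1}\zeta(x)\,dx
$$
is entire and bounded on $0\le\Re z\le1$. We have $|\Psi|\le\|G\|_1$ on $\Re z=0$, and
$|\Psi|\le\|G(\cdot+iB)\|_2$ on $\Re z=1$. Apply the three lines theorem at $z=\theta$ and take the
supremum over $\zeta$.
\end{proof}

\begin{lemma}\label{weak}
Let $1<p<2$. For every probability density $f\in\LL_2$ and every $T>0$,
$\|f-\Pi_Tf\|_p\le C\|f-\Pi_Tf\|_2^\theta$, where $C$ depends only on $p$.
\end{lemma}

\begin{proof}
The operator $\Pi_T$ is convolution with $\sin(Tx)/(\pi x)$. Hence
$2|\Pi_Tf|\le|\mathcal H(fe^{iT\cdot})|+|\mathcal H(fe^{-iT\cdot})|$, where $\mathcal H$ is the Hilbert
transform. Let $h=f-\Pi_Tf$. By Kolmogorov's weak $(1,1)$ inequality for $\mathcal H$ and Chebyshev's
inequality, the set $\{|h|>t\}$ has measure at most $\min(C/t,\|h\|_2^2/t^2)$. Integration against
$pt^{p-1}dt$ gives $\|h\|_p^p\le C\|h\|_2^{2p-2}$.
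\end{proof}

\begin{lemma}\label{dom}
If $h\in\LL_1$ has spectrum in $[-T,T]$, $T\ge1$, then $|h|\le CT\,|h|*w$, with an absolute constant $C$.
\end{lemma}

\begin{proof}
Fix a Schwartz function $K$ with $\Phi^K=1$ on $[-1,1]$. Then $h=h*TK(T\,\cdot)$ and $|K(Tx)|\le Cw(x)$.
\end{proof}

\begin{lemma}\label{implies}
Suppose that $\Phi^\e$ has no zeros and satisfies (\ref{N}), and that for large $u$ it is continuously
differentiable with $|(\Phi^\e)'(u)|\le Cu^{\gamma_1}e^{-\beta u^s}$. Then (N$\,'$) and (A) hold for every $r<s$.
\end{lemma}

\begin{proof}
Condition (\ref{N}) gives (N$'$) with remainder $O(\log u)$. For large $T$, let $\chi$ be continuous,
equal to $0$ for $|u|\le T-T^{-s}$, equal to $1$ for $|u|\ge T$, and linear in between. Define $h$ by
$\Phi^h=\chi\Phi^\e$. By (\ref{carlson}), $\|h\|_1\le T^Ce^{-\beta T^s}$. Since $f^\e-h$ has spectrum in
$[-T,T]$, we have $\mathcal E(T)\le\|h\|_1$.
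\end{proof}

\end{document}
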